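\documentclass[reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}
\hypersetup{colorlinks=true,allcolors=blue}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\HH}{\mathbb H^2}
\newcommand{\ma}{\measuredangle}
\newcommand{\tma}{\widetilde{\measuredangle}}
\newcommand{\bd}{\partial}
\DeclareMathOperator{\CBA}{CBA}
\DeclareMathOperator{\CAT}{CAT}

\title[The timelike ideal boundary is CAT($-1$)]{A short proof that the timelike ideal boundary is CAT($-1$)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Burgos, Che and Prados--Abad proved that the timelike ideal boundary of a Lorentzian pre-length space of globally non-positive timelike curvature is, under suitable causality and compactness assumptions, a complete geodesic $\CAT(-1)$ space. We give a short proof that starts from triangle comparison alone. We first identify the angular metric with the logarithm of an asymptotic Doppler factor. We then obtain the existence of geodesics and the curvature bound together, from one convexity inequality. Properness and local causal closedness are not needed.
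\medskip

\noindent
\emph{Keywords:} Lorentzian length spaces, ideal boundary, angular metric, synthetic curvature bounds, Busemann functions
\medskip

\noindent
\emph{MSC2020:} 51K10, 53B30, 53C23, 53C50.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

There are several ways of attaching points at infinity to a spacetime, and each retains a different part of its geometry. Penrose's \textit{conformal boundary} \cite{Pen} and the \textit{causal boundary} of Geroch, Kronheimer and Penrose \cite{GKP} depend only on the light cones. In particular, they send all inertial observers in Minkowski space to a single future point, although the velocities of these observers form a hyperbolic space.

In positive signature, directions at infinity are recorded by the \textit{ideal boundary} of Eberlein--O'Neill \cite{EO}. For a complete $\CAT(0)$ space, this boundary is a complete $\CAT(1)$ space with respect to its angular metric \cite[Theorem~II.9.13]{BH}. The \textit{Lorentzian pre-length spaces} of Kunzinger--S\"amann \cite{KS} make it possible to ask for Lorentzian versions of such results. For upper timelike curvature bounds, there are now globalization theorems \cite{BNR,EG}, a splitting theorem \cite{BBCGRR}, and a curvature bound for the space of timelike directions \cite{BR}.

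Building on the asymptotic rays of \cite{BBCGRR}, Burgos, Che and Prados--Abad \cite{BCP} introduced the \textit{future timelike ideal boundary} $\bd^+Y$ of a Lorentzian pre-length space $Y$, together with an \textit{angular metric} $\ma$ (Definitions~\ref{def:boundary} and~\ref{def:angular}). Their main result \cite[Theorem~1.2]{BCP} states that $(\bd^+Y,\ma)$ is complete, geodesic and $\CAT(-1)$ when $Y$ is proper, globally hyperbolic, strongly causal, locally causally closed and regular, and satisfies $\CBA(0)$ globally. The metric may be infinite, and geodesics and triangles are taken inside its \textit{components of finiteness}, the classes of points at finite distance from one another \cite[Corollary~5.13, Theorem~5.15]{BCP}.

The purpose of this note is to give a simpler proof. Since causal diamonds are compact in a globally hyperbolic space, the following statement contains their theorem. It follows from Corollary~\ref{cor:metric}, Propositions~\ref{pop:angle-doppler} and~\ref{pop:complete}, and Theorem~\ref{thm:cat}.

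\begin{thm}\label{thm:main}
Let $Y$ be a strongly causal Lorentzian pre-length space with compact causal diamonds, satisfying $\CBA(0)$ globally. Then $\ma$ is a complete extended metric on $\bd^+Y$, and each of its components of finiteness is a geodesic $\CAT(-1)$ space.
\end{thm}

The proof has two steps. The first is the formula
\[
\ma\bigl(\alpha(\infty),\beta(\infty)\bigr)=\inf\bigl\{\theta>0:\ \alpha(t)\ll\beta(e^\theta t)\text{ for all large }t\bigr\}.
\]
For the right-hand side, the triangle inequality is just the transitivity of $\ll$, and ideal points with different pasts are visibly at infinite distance. The second step shows that, for $\xi,\eta$ at finite distance and weights $a,b>0$ with $a^2+b^2+2ab\cosh\ma(\xi,\eta)=1$, there is an ideal point $\mu$ such that
\begin{equation}\label{eq:key}
\cosh\ma(\zeta,\mu)\le a\cosh\ma(\zeta,\xi)+b\cosh\ma(\zeta,\eta)
\end{equation}
for every $\zeta$ in their component. In the hyperboloid model of $\HH$, equality holds for $\mu=a\xi+b\eta$. Different choices of $\zeta$ in \eqref{eq:key} show that geodesics exist, that they are unique, and that triangles are thin.

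In comparison, the proof in \cite{BCP} uses a limit curve theorem and triangle inequalities for angles, and it passes through the cone topology, a semicontinuity theorem for comparison angles, the construction of midpoints, and a stability estimate for almost intermediate points. None of these is needed here. Beyond the basic definitions, the only result we quote is the vertex-to-side characterization of $\CAT(-1)$ spaces.

Several of the ideas have earlier sources. Measuring rapidity by a Doppler factor is Bondi's $k$-calculus \cite{Bon}, and the formula above is an asymptotic version of Thompson's metric on a cone \cite{Tho}. Asymptotic rays are obtained by the same limiting procedure as in \cite{BBCGRR,BCP}. Intermediate directions are constructed from chords between two geodesics in \cite[Chapter~II.9]{BH}, \cite{BR} and \cite{BCP}, and we do the same. Finally, \eqref{eq:key} is a hyperbolic form of the Bruhat--Tits inequality \cite{BT}.

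\section{Preliminaries}

\subsection{Lorentzian pre-length spaces and timelike curvature bounds}

In this subsection we fix the conventions, which are those of \cite{KS,BCP}. In a Lorentzian pre-length space $(Y,d,\ll,\le,\tau)$, one has $\tau(x,y)>0$ exactly when $x\ll y$, and $\tau(x,z)\ge\tau(x,y)+\tau(y,z)$ whenever $x\le y\le z$. The space is \textit{strongly causal} if the sets $I(x,y)=I^+(x)\cap I^-(y)$ form a subbasis of its topology. The \textit{causal diamonds} are the sets $J(x,y)=J^+(x)\cap J^-(y)$.

\begin{dfn}
The space $Y$ satisfies \textit{$\CBA(0)$ globally} if the following hold.
\begin{enumerate}
\item The function $\tau$ is finite and continuous.
\item Any two points $x\ll y$ are joined by a future-directed maximizing causal curve, and all such curves are timelike.
\item For every triangle with vertices $x\ll y\ll z$ and maximizing sides, and all points $q,q'$ on different sides (vertices included), one has $\tau(q,q')\ge\bar\tau(\bar q,\bar q')$. Here $\bar q,\bar q'$ are the corresponding points of a triangle with the same side lengths in the Minkowski plane $(\R^{1,1},\bar\tau)$.
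\end{enumerate}
\end{dfn}

\textit{From now on, $Y$ satisfies the hypotheses of Theorem~\ref{thm:main}.} By a \textit{geodesic} we mean a future-directed timelike maximizer, reparametrized by $\tau$-arclength. Thus a geodesic $\gamma$ is continuous, and $\tau(\gamma(s),\gamma(t))=t-s$ for $s\le t$. We write $[x,y]$ for any geodesic from $x$ to $y$. A \textit{ray} is a curve $[0,\infty)\to Y$ whose restrictions to compact intervals are geodesics.

\begin{lem}\label{lem:stewart}
Let $x\ll y$, and let $z\in[x,y]$ satisfy $\tau(x,z)=\lambda\tau(x,y)$. If $p\ll x$ and $y\ll w$, then
\begin{align}
\tau(p,z)^2&\ge(1-\lambda)\tau(p,x)^2+\lambda\tau(p,y)^2-\lambda(1-\lambda)\tau(x,y)^2,\label{eq:past}\\
\tau(z,w)^2&\ge(1-\lambda)\tau(x,w)^2+\lambda\tau(y,w)^2-\lambda(1-\lambda)\tau(x,y)^2.\label{eq:future}
\end{align}
\end{lem}

\begin{proof}
Every quadratic form satisfies $Q((1-\lambda)u+\lambda v)=(1-\lambda)Q(u)+\lambda Q(v)-\lambda(1-\lambda)Q(v-u)$. So equality holds in $\R^{1,1}$, and triangle comparison gives the inequalities in $Y$.
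\end{proof}

\subsection{Comparison angles and limits of geodesics}

It is convenient to define comparison angles also for points that are not causally related. Let $x,y\in I^+(p)$, and put $s=\tau(p,x)$ and $t=\tau(p,y)$. At most one of $\tau(x,y)$ and $\tau(y,x)$ is non-zero, and neither exceeds $|t-s|$. Hence
\begin{equation}\label{eq:cosines}
\cosh\tma_p(x,y)=\frac{s^2+t^2-\tau(x,y)^2-\tau(y,x)^2}{2st}
\end{equation}
defines a continuous symmetric function $\tma_p\ge0$ on $I^+(p)\times I^+(p)$. For causally related points it is the usual comparison angle.

Part (2) of the next lemma is the monotonicity of comparison angles \cite[Theorem~4.13]{BS}, extended to unrelated points. Part (3) is the argument behind the uniqueness of geodesics; compare \cite[Theorem~4.7]{BNR} and \cite{EG}.

\begin{lem}\label{lem:angles}
Let $x,y\in I^+(p)$, $s=\tau(p,x)$ and $t=\tau(p,y)$.
\begin{enumerate}
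\item One has $x\ll y$ if and only if $\tma_p(x,y)<\log(t/s)$.
\item If $x\ll y$, then $\tma_p(x',y')\le\tma_p(x,y)$ for all $x'\in[p,x]$ and $y'\in[p,y]$ other than $p$.
\item Let $\gamma=[p,y]$ and $s<t$. If $\tma_p(x,\gamma(r))=0$ for all $r\in(0,t]$, then $x=\gamma(s)$. This applies in particular when $\tau(x,y)=t-s$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) If $t\le s$, both conditions fail. If $t>s$, both say that $\tau(x,y)>0$, because $\cosh\log(t/s)=(s^2+t^2)/(2st)$.

(2) Put $s'=\tau(p,x')$ and $t'=\tau(p,y')$. We must show that
\[
\tau(x',y')^2+\tau(y',x')^2\ge s'^2+t'^2-2s't'\cosh\tma_p(x,y).
\]
This is trivial unless the right-hand side is positive. In that case the points corresponding to $x',y'$ in a comparison triangle for $\triangle pxy$ are timelike related, and the right-hand side is the square of their time separation. Triangle comparison gives the claim.

(3) By (1), $\gamma(s-\varepsilon)\ll x\ll\gamma(s+\varepsilon)$ for all small $\varepsilon>0$. A set $I(q,q')$ containing $\gamma(s)$ contains $\gamma(s\pm\varepsilon)$ for small $\varepsilon$, so it contains $x$. Strong causality gives $x=\gamma(s)$. If $\tau(x,y)=t-s$, then $x\ll y$ and $\tma_p(x,y)=0$, so the hypothesis follows from (2).
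\end{proof}

The following lemma is the only compactness statement we need.

\begin{lem}\label{lem:limit}
Let $\sigma_n$ be geodesics starting at $p$ whose lengths tend to infinity. Suppose that, for each $t>0$, some causal diamond contains $\sigma_n(t)$ for all large $n$. Then a subsequence of $(\sigma_n)$ converges pointwise to a ray.
\end{lem}

\begin{proof}
Pass to a diagonal subsequence such that $\sigma_n(j)\to y_j$ for every integer $j\ge1$. Then $\tau(p,y_j)=j$. For $0<t<j$, every accumulation point $x$ of $(\sigma_n(t))$ satisfies $\tau(p,x)=t$ and $\tau(x,y_j)=j-t$. By Lemma~\ref{lem:angles}(3), $x$ is the point of $[p,y_j]$ with parameter $t$, and by compactness $\sigma_n(t)$ converges to it. So the pointwise limit exists and agrees with the geodesic $[p,y_j]$ on $[0,j]$, for every $j$.
\end{proof}

\section{Timelike ideal boundary and the Doppler distance}

In this section we recall the timelike ideal boundary and give it a metric defined by the relation $\ll$ along rays.

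\begin{dfn}[\cite{BBCGRR,BCP}]\label{def:boundary}
Two rays $\alpha,\beta$ are \textit{asymptotic} if, for some $c>0$, one has $\alpha(t)\ll\beta(t+c)$ and $\beta(t)\ll\alpha(t+c)$ for all $t\ge0$. The class of $\alpha$ under this equivalence relation is denoted by $\alpha(\infty)$, and the set of all classes is the \textit{future timelike ideal boundary} $\bd^+Y$.
\end{dfn}

A ray $\alpha$ is asymptotic to each of its \textit{tails} $\alpha(r+\cdot)$. All rays in a class $\xi$ have the same timelike past $I^-(\xi)$, and they are contained in it.

\begin{dfn}
The \textit{Doppler distance} from a ray $\alpha$ to a ray $\beta$ is
\[
\delta(\alpha,\beta)=\inf\bigl\{\theta>0:\ \alpha(t)\ll\beta(e^\theta t)\text{ for all large }t\bigr\}\in[0,\infty].
\]
\end{dfn}

By transitivity of $\ll$, one has $\delta(\alpha,\gamma)\le\delta(\alpha,\beta)+\delta(\beta,\gamma)$. Moreover, $\delta$ vanishes on pairs of asymptotic rays. It therefore descends to $\bd^+Y$, where it satisfies the triangle inequality and $\delta(\xi,\xi)=0$. For rays with a common origin, it can be computed from comparison angles.

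\begin{lem}\label{lem:origin}
Let $\alpha,\beta$ be rays starting at $p$. Then
\begin{equation}\label{eq:sup}
\delta(\alpha,\beta)=\sup_{s,t>0}\tma_p(\alpha(s),\beta(t)).
\end{equation}
If $s>0$ and $t>e^{\delta(\alpha,\beta)}s$, then $\alpha(s)\ll\beta(t)$, and $\tma_p(\alpha(ns),\beta(nt))\to\delta(\alpha,\beta)$ as $n\to\infty$. If $\delta(\alpha,\beta)=0$, then $\alpha=\beta$.
\end{lem}

\begin{proof}
Call the supremum $\Theta$. If $t>e^\Theta s$, then $\alpha(s)\ll\beta(t)$ by Lemma~\ref{lem:angles}(1). Hence $\delta(\alpha,\beta)\le\Theta$. Conversely, suppose that $\alpha(r)\ll\beta(e^\theta r)$ for all large $r$. Then $\tma_p(\alpha(r),\beta(e^\theta r))$ tends to $\Theta$ as $r\to\infty$ by Lemma~\ref{lem:angles}(2), and it is less than $\theta$ by Lemma~\ref{lem:angles}(1). This gives $\Theta\le\delta(\alpha,\beta)$, and also the stated limit on taking $e^\theta=t/s$. The last assertion follows from \eqref{eq:sup} and Lemma~\ref{lem:angles}(3).
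\end{proof}

Next we show that an ideal point has exactly one representative at each point of its past. Under the hypotheses of \cite{BCP}, this is \cite[Propositions~3.6 and~3.9]{BCP}; see also \cite[Proposition~5.9]{BBCGRR}. Null coordinates make the proof short.

\begin{pop}\label{pop:rays}
For $\eta\in\bd^+Y$ and $x\in I^-(\eta)$, there is a unique ray $\eta_x\in\eta$ starting at $x$. If $\beta\in\eta$ and $x\ll\beta(0)$, then
\begin{equation}\label{eq:parallel}
\tau(\eta_x(t),\beta(t))\ge\tau(x,\beta(0))\qquad\text{for all }t\ge0.
\end{equation}
\end{pop}

\begin{proof}
Uniqueness follows from Lemma~\ref{lem:origin}. Take any $\beta\in\eta$ with $x\ll\beta(0)$; a suitable tail of any representative will do. Let $\sigma_n=[x,\beta(n)]$, and let $L_n$ be its length. Use null coordinates on $\R^{1,1}$, so that future timelike vectors are the pairs $(u,v)$ with $u,v>0$ and have length $\sqrt{uv}$. Place a comparison triangle for $\triangle x\beta(0)\beta(n)$ so that $\bar\beta(r)=(r,r)$ for $0\le r\le n$ and $\bar x=(-u_n,-v_n)$, where $u_n,v_n>0$. Triangle comparison gives
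\[
(1+u_n)(1+v_n)\le\tau(x,\beta(1))^2=:c.
\]
Thus $u_n,v_n\le c-1$, and $L_n=\sqrt{(n+u_n)(n+v_n)}$ lies between $n$ and $n+c$.

Fix $t\ge0$. For $n>t$, put $\lambda_n=t/L_n$ and $t_n=\lambda_nn$, so that $\lambda_n\to0$, $t_n\le t$ and $t_n\to t$. The point corresponding to $\sigma_n(t)$ is $(t_n,t_n)-(1-\lambda_n)(u_n,v_n)$. Triangle comparison therefore gives
\[
\tau(\sigma_n(t),\beta(t_n))\ge(1-\lambda_n)\,\tau(x,\beta(0)),
\qquad
\tau(\beta(t_n-c),\sigma_n(t))\ge1\quad\text{if }t_n\ge c.
\]
By the first inequality, $\sigma_n(t)\in J(x,\beta(t))$. So Lemma~\ref{lem:limit} provides a limit ray $\gamma$ starting at $x$. By continuity, $\tau(\gamma(t),\beta(t))\ge\tau(x,\beta(0))$ and $\tau(\beta(t),\gamma(t+c))\ge1$ for all $t\ge0$. Hence $\gamma\in\eta$, and \eqref{eq:parallel} holds.
\end{proof}

\begin{cor}\label{cor:metric}
The Doppler distance is an extended metric on $\bd^+Y$. Ideal points at finite distance have the same past.
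\end{cor}

\begin{proof}
Suppose that $\delta(\xi,\eta)<\infty$. By the definition of $\delta$, one has $I^-(\xi)\subset I^-(\eta)$. Choose $p\in I^-(\xi)$ and apply Lemma~\ref{lem:origin} to $\xi_p$ and $\eta_p$. It shows that $\delta(\xi,\eta)=\delta(\eta,\xi)$, so the two pasts are equal, and that $\delta(\xi,\eta)=0$ only if $\xi=\eta$.
\end{proof}

\section{Angular metric in the timelike ideal boundary}

In this section we identify the angular metric with the Doppler distance and finish the proof of Theorem~\ref{thm:main}.

\begin{dfn}[{\cite[Definition~5.1]{BCP}}]\label{def:angular}
For $\xi,\eta\in\bd^+Y$ and $x\in I^-(\xi)\cap I^-(\eta)$, let
\[
\ma_x(\xi,\eta)=\limsup_{s,t\searrow0}\tma_x(\xi_x(s),\eta_x(t)),
\]
where only pairs for which $\xi_x(s)$ and $\eta_x(t)$ are causally related are considered. The \textit{angular distance} $\ma(\xi,\eta)$ is the supremum of $\ma_x(\xi,\eta)$ over all such $x$. It is $\infty$ if there is no such $x$.
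\end{dfn}

The next proposition says that a bound on the angle at every point integrates to a bound on the Doppler factor. Together with \eqref{eq:sup}, it recovers the description of $\ma$ by comparison angles in \cite[Proposition~5.7]{BCP}, which is modelled on \cite[Proposition~II.9.8]{BH}.

\begin{pop}\label{pop:angle-doppler}
For all $\xi,\eta\in\bd^+Y$, one has $\ma(\xi,\eta)=\delta(\xi,\eta)$.
\end{pop}

\begin{proof}
If $\delta(\xi,\eta)<\infty$, the two pasts agree, and \eqref{eq:sup} gives $\ma_x(\xi,\eta)\le\delta(\xi,\eta)$ at each of their points. Hence $\ma\le\delta$.

Conversely, suppose that $\ma(\xi,\eta)<\log k<\infty$. Choose $\alpha\in\xi$ starting in $I^-(\xi)\cap I^-(\eta)$, and $\beta\in\eta$ with $\rho:=\tau(\alpha(0),\beta(0))>0$. The set
\[
S=\{t\ge0:\ \tau(\alpha(t),\beta(kt))\ge\rho\}
\]
is closed and contains $0$. We show that if $t\in S$, then $t+h\in S$ for all small $h>0$. It then follows that $S=[0,\infty)$, so that $\delta(\xi,\eta)\le\log k$, as required.

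Let $t\in S$ and $x=\alpha(t)$. Then $x\in I^-(\xi)\cap I^-(\eta)$ and $\xi_x=\alpha(t+\cdot)$. Take $t_0>0$ small, and then $s_0\in(0,t_0)$ so small that $\xi_x(s_0)\ll\eta_x(t_0)$. Since $\ma_x(\xi,\eta)<\log k$, we may assume that $\tma_x(\xi_x(s_0),\eta_x(t_0))<\log k$. For $0<h\le\min\{s_0,t_0/k\}$, Lemma~\ref{lem:angles}(2) gives $\tma_x(\xi_x(h),\eta_x(kh))<\log k$, and so $\alpha(t+h)\ll\eta_x(kh)$ by Lemma~\ref{lem:angles}(1). Applying \eqref{eq:parallel} to the tail $\beta(kt+\cdot)$, we obtain
\[
\tau(\alpha(t+h),\beta(kt+kh))\ge\tau(\eta_x(kh),\beta(kt+kh))\ge\tau(x,\beta(kt))\ge\rho.\qedhere
\]
\end{proof}

For the rest of the paper, fix a component of finiteness $C$ of $(\bd^+Y,\ma)$. Let $P$ be the common past of its elements, and fix $p\in P$. For $z\in P\cap I^+(p)$ and $\zeta\in C$, we have $z\ll\zeta_p(T)$ for all large $T$. By Lemma~\ref{lem:angles}(2), we may therefore define
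\[
\tma_p(z,\zeta):=\lim_{T\to\infty}\tma_p(z,\zeta_p(T))=\sup_{T>0}\tma_p(z,\zeta_p(T)).
\]
By \eqref{eq:sup},
\begin{equation}\label{eq:onray}
\tma_p(\xi_p(s),\zeta)\le\ma(\xi,\zeta)\qquad\text{for all }\xi,\zeta\in C\text{ and }s>0.
\end{equation}
The following lemma produces both the limits of Cauchy sequences and the points of geodesics in $C$.

\begin{lem}\label{lem:ideal-limit}
Let $z_n\in P\cap I^+(p)$ satisfy $\tau(p,z_n)\to\infty$, and suppose that $\ell(\zeta):=\limsup_n\tma_p(z_n,\zeta)$ is finite for some $\zeta\in C$. Then there is $\mu\in C$ such that $\ma(\zeta,\mu)\le\ell(\zeta)$ for all $\zeta\in C$.
\end{lem}

\begin{proof}
Let $\sigma_n=[p,z_n]$. By Lemma~\ref{lem:angles}(2),
\begin{equation}\label{eq:sigma}
\tma_p(\sigma_n(s),\zeta_p(t))\le\tma_p(z_n,\zeta)\qquad\text{for }\zeta\in C,\quad 0<s\le\tau(p,z_n),\quad t>0.
\end{equation}
Choose $\zeta$ and $\theta$ with $\ell(\zeta)<\theta<\infty$. For each $s>0$, Lemma~\ref{lem:angles}(1) shows that $\sigma_n(s)\in J(p,\zeta_p(e^\theta s))$ for all large $n$. By Lemma~\ref{lem:limit}, a subsequence converges pointwise to a ray $\gamma$. Put $\mu=\gamma(\infty)$. Passing to the limit in \eqref{eq:sigma} and using \eqref{eq:sup}, we get $\ma(\zeta,\mu)\le\ell(\zeta)$ for every $\zeta\in C$. In particular, $\mu\in C$.
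\end{proof}

\begin{pop}\label{pop:complete}
The extended metric space $(\bd^+Y,\ma)$ is complete.
\end{pop}

\begin{proof}
A Cauchy sequence $(\xi_n)$ eventually lies in one component, which we may take to be $C$. Apply Lemma~\ref{lem:ideal-limit} to $z_n=(\xi_n)_p(n)$. By \eqref{eq:onray}, the resulting point $\mu$ satisfies $\ma(\xi_j,\mu)\le\limsup_n\ma(\xi_j,\xi_n)$, and this tends to $0$ as $j\to\infty$.
\end{proof}

We now prove inequality \eqref{eq:key}.

\begin{pop}\label{pop:key}
Let $\xi,\eta\in C$ and $\theta=\ma(\xi,\eta)$, and let $a,b>0$ satisfy $a^2+b^2+2ab\cosh\theta=1$. Then there is $\mu\in C$ such that
\[
\cosh\ma(\zeta,\mu)\le a\cosh\ma(\zeta,\xi)+b\cosh\ma(\zeta,\eta)\qquad\text{for all }\zeta\in C.
\]
\end{pop}

\begin{proof}
Choose $\lambda\in(0,1)$ so small that $s=a/(1-\lambda)$ and $t=b/\lambda$ satisfy $t>e^\theta s$. Put $x_n=\xi_p(ns)$ and $y_n=\eta_p(nt)$. By Lemma~\ref{lem:origin}, $x_n\ll y_n$ and $\theta_n:=\tma_p(x_n,y_n)\to\theta$. Let $z_n\in[x_n,y_n]$ be the point with $\tau(x_n,z_n)=\lambda\tau(x_n,y_n)$. It lies in $P\cap I^+(p)$. By \eqref{eq:past} and \eqref{eq:cosines},
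\begin{equation}\label{eq:long}
\begin{aligned}
n^{-2}\,\tau(p,z_n)^2&\ge(1-\lambda)s^2+\lambda t^2-\lambda(1-\lambda)(s^2+t^2-2st\cosh\theta_n)\\
&=a^2+b^2+2ab\cosh\theta_n\longrightarrow1.
\end{aligned}
\end{equation}

Now let $\zeta\in C$. For $z\in P\cap I^+(p)$, formula \eqref{eq:cosines} gives
\[
B(z):=\tau(p,z)\cosh\tma_p(z,\zeta)=\lim_{T\to\infty}\frac{T^2-\tau(z,\zeta_p(T))^2}{2T}.
\]
This is the Busemann function of $\zeta_p$, and it is convex along $[x_n,y_n]$. Indeed, take $w=\zeta_p(T)\gg y_n$ in \eqref{eq:future}, subtract both sides from $T^2$, divide by $2T$, and let $T\to\infty$ with $n$ fixed. Together with \eqref{eq:onray}, this gives
\[
B(z_n)\le(1-\lambda)B(x_n)+\lambda B(y_n)\le n\bigl(a\cosh\ma(\zeta,\xi)+b\cosh\ma(\zeta,\eta)\bigr).
\]
Dividing by $\tau(p,z_n)$ and using \eqref{eq:long}, we find
\[
\limsup_n\cosh\tma_p(z_n,\zeta)\le a\cosh\ma(\zeta,\xi)+b\cosh\ma(\zeta,\eta).
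\]
Since $z_n$ does not depend on $\zeta$, Lemma~\ref{lem:ideal-limit} provides $\mu$.
\end{proof}

Recall that a geodesic metric space is $\CAT(-1)$ if and only if, in every geodesic triangle, the distance from a vertex to any point of the opposite side is at most the corresponding distance in a comparison triangle in $\HH$ \cite[Proposition~II.1.7]{BH}.

\begin{thm}\label{thm:cat}
The metric space $(C,\ma)$ is geodesic and $\CAT(-1)$.
\end{thm}

\begin{proof}
Regard $\HH$ as the set of future unit timelike vectors in $\R^{2,1}$, so that $\cosh d_{\HH}(u,v)=-\langle u,v\rangle$. Let $\xi,\eta\in C$ with $\theta=\ma(\xi,\eta)>0$, and let $\bar\mu\colon[0,\theta]\to\HH$ be a unit speed segment, with endpoints $\bar\xi$ and $\bar\eta$. For $0<r<\theta$ we have $\bar\mu(r)=a\bar\xi+b\bar\eta$, where $a,b>0$ and $a^2+b^2+2ab\cosh\theta=1$. Let $\mu(r)$ be a point given by Proposition~\ref{pop:key} for these weights, and set $\mu(0)=\xi$ and $\mu(\theta)=\eta$.

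Say that $\bar\zeta\in\HH$ \textit{dominates} $\zeta\in C$ if $\ma(\zeta,\xi)\le d_{\HH}(\bar\zeta,\bar\xi)$ and $\ma(\zeta,\eta)\le d_{\HH}(\bar\zeta,\bar\eta)$. In this case, Proposition~\ref{pop:key} and the linearity of $\langle\bar\zeta,\cdot\rangle$ give
\begin{equation}\label{eq:dominate}
\ma(\zeta,\mu(r))\le d_{\HH}(\bar\zeta,\bar\mu(r))\qquad\text{for all }r\in[0,\theta].
\end{equation}
We draw three conclusions.

First, $\bar\xi$ dominates $\xi$ and $\bar\eta$ dominates $\eta$. By \eqref{eq:dominate} for these two pairs, $\bar\mu(r')$ dominates $\mu(r')$ for every $r'$. Applying \eqref{eq:dominate} again, we get $\ma(\mu(r'),\mu(r))\le|r-r'|$. Since the endpoints of $\mu$ are at distance $\theta$, it is a minimizing geodesic.

Second, if $\nu$ is any unit speed minimizing geodesic from $\xi$ to $\eta$, then $\bar\mu(r)$ dominates $\nu(r)$. So $\nu=\mu$ by \eqref{eq:dominate}.

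Third, consider a geodesic triangle with vertices $\xi,\eta,\zeta$. Its side from $\xi$ to $\eta$ is $\mu$, and the third vertex $\bar\zeta$ of a comparison triangle $\triangle\bar\xi\bar\eta\bar\zeta$ dominates $\zeta$. Then \eqref{eq:dominate} is the required vertex-to-side inequality.
\end{proof}

\end{document}
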